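\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\JKL}{\mathrm{JKL}_{\rho}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Dm}{\mathfrak{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hm}{\widehat{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumptionH}{Assumption ($\mathrm{H}_m$)}
\newtheorem*{assumptionK}{Assumption (K)}

\title{Penalized Likelihood Model Selection for Conditional Densities:\\
a Short Proof by Monotone Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the oracle inequality of Cohen and
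Le~Pennec for penalized maximum likelihood conditional density estimation.
Earlier proofs rest on a maximal inequality obtained by chaining with adaptive
truncation. We chain instead along a decreasing sequence of upper brackets.
All links but the first are then nonpositive, so that their upper deviations
are controlled by second moments and nothing has to be truncated. The
separability assumption is no longer needed, and the Kraft sum enters only
through its logarithm. We also show by an example that the optimization
tolerance cannot have coefficient one, as it has in the original statement. We
obtain the coefficient that appears in the authors' later restatement.
\end{abstract}

\section{Introduction}

Consider $n$ independent pairs $(X_i,Y_i)$. The covariates $X_i$ have
arbitrary, possibly different, laws, and given $X_i$ the variable $Y_i$ has an
unknown density $s_0(\cdot|X_i)$. To estimate $s_0$, one computes a maximum
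likelihood estimate $\hs_m$ in each model $S_m$ of a collection, and then picks
an index $\hm$ by a penalized likelihood criterion. The main theorem of Cohen
and Le~Pennec \cite[Theorem~2]{CLP} bounds the risk of $\hs_{\hm}$ by nearly
the best trade-off between Kullback-Leibler bias and penalty. It requires only
that the penalty dominate a local bracketing complexity plus a coding term.

This result descends from the study of maximum likelihood under Hellinger
bracketing by Wong and Shen \cite{WS}, van de Geer \cite{vdG} and Birg\'e and
Massart \cite{BM}. Its closest ancestor is Theorem~7.11 of Massart
\cite{Massart}, which deals with densities. It has been applied to mixture
regression by Montuelle, Le~Pennec and Cohen \cite{MLC} and adapted to random
model collections by Devijver \cite{Devijver}. The information theoretic method
of Barron et al.\ \cite{Barron} is elementary, but concerns discretized models
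and another loss.

The proof in \cite{CLP} imports from \cite{Massart} a bound on all the moments
of log-likelihood ratios (Lemma~7.26), a peeling lemma (Lemma~4.23) and a
maximal inequality under bracketing (Theorem~6.8). Most of the difficulty lies
in the last one. It is proved by the adaptive truncation of Bass \cite{Bass}
and Ossiander \cite{Ossiander}, in which the chain is stopped at a depth that
depends on the sample point, so that Bernstein's inequality applies to each
link. The streamlined treatments of Pollard \cite{Pollard} and of van de Geer
and Lederer \cite{vdGL} retain this device, and we know of no proof of the
theorem that does without it.

In this paper, we remove the truncation. Only an upper bound on the likelihood
is needed, so a candidate $t$ may be approached from above, by the running
minima $u_0\ge u_1\ge\dots\ge t$ of its upper brackets. The increments of this
chain are nonpositive, and a sum of independent nonpositive variables has a
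sub-Gaussian upper tail at every scale, governed by second moments alone. The
whole proof then reduces to one Chernoff bound and two union bounds, and it
invokes no result from empirical process theory.

The ingredients are not new. Running minima of brackets are standard, see
\cite[Section~6.1]{vdGL}, and so is the one-sided tail bound, see Maurer
\cite{Maurer}. Mixing the candidate with $s_0$, peeling and the use of Kraft
weights all follow \cite{vdG,BM,Massart,CLP}. Our contribution is to let the
sign of the increments do the work of truncation, a use of it that we have not
seen elsewhere.

Section~\ref{sec:single} fixes the setting and states a deviation bound for a
single model. Section~\ref{sec:select} states the model selection theorem and
compares it with the statement of \cite{CLP}, in which one coefficient has to
be corrected. All proofs are in the Appendix.

\section{Single model likelihood deviations}
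\label{sec:single}

\subsection{Framework and notation}

Write $Z_i=(X_i,Y_i)\in\mathcal X\times\mathcal Y$. Conditional densities are
jointly measurable and are taken with respect to a known $\sigma$-finite
measure $\lambda$ on $\mathcal Y$. Let $\mu$ be the product of the average law
of the $X_i$ with $\lambda$, so that $\int t\,\ud\mu=1$ for every conditional
density $t$. For a function $f$ of $(x,y)$, we set
\[
P(f)=\int f s_0\,\ud\mu=\frac1n\sum_{i=1}^n\E f(Z_i),
\qquad
\nu(f)=\sum_{i=1}^n f(Z_i)-nP(f).
\]
Almost surely $s_0(Z_i)>0$ for all $i$, so functions involving a division by
$s_0$ need only be defined on $\{s_0>0\}$.

Given $\eta\ge0$, a maximum likelihood estimate in a set $S_m$ of conditional
densities is any $\hs_m\in S_m$ such that
\begin{equation}\label{eq:mle}
-\sum_{i=1}^n\ln\hs_m(Z_i)\le\inf_{s\in S_m}\Big(-\sum_{i=1}^n\ln s(Z_i)\Big)+\eta .
\end{equation}

\subsection{Divergences and bracketing entropy}

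Fix $\rho\in(0,1)$. The tensorized Hellinger, Kullback-Leibler and
Jensen-Kullback-Leibler divergences of \cite{CLP}, whose superscript
$\otimes_n$ we drop, are
\begin{gather*}
d(u,v)=\|\sqrt u-\sqrt v\|_{L^2(\mu)},\qquad
\KL(s_0,t)=P\Big(\ln\frac{s_0}{t}\Big),\\
\JKL(s_0,t)=\frac1\rho\,\KL\big(s_0,(1-\rho)s_0+\rho t\big).
\end{gather*}
The first one is defined for all nonnegative $\mu$-integrable $u$ and $v$. We
need only a crude comparison between them.

\begin{proposition}\label{prop:hell}
Every conditional density $t$ satisfies $\JKL(s_0,t)\ge\frac\rho4\,d^2(s_0,t)$.
\end{proposition}

A bracket $[t^-,t^+]$ is the set of functions lying pointwise between two
measurable functions $0\le t^-\le t^+$, and its width is $d(t^-,t^+)$. Let
$H_{[\cdot]}(\delta,S)$ be the logarithm of the least number of brackets of
width at most $\delta$ that cover $S$, and let
$S_m(s,\sigma)=\{t\in S_m: d(s,t)\le\sigma\}$. The complexity assumption of
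\cite{CLP} is the following.

\begin{assumptionH}
For some non-decreasing function $\phi_m$ with $\phi_m(\sigma)/\sigma$
non-increasing on $(0,\infty)$,
\[
\int_0^\sigma\sqrt{H_{[\cdot]}\big(\delta,S_m(s,\sigma)\big)}\,\ud\delta\le\phi_m(\sigma)
\qquad\text{for all $\sigma>0$ and $s\in S_m$.}
\]
\end{assumptionH}

The complexity of the model is $\Dm_m=n\sigma_m^2$, where $\sigma_m$ solves
$\phi_m(\sigma)/\sigma=\sqrt n\,\sigma$ (with $\sigma_m=0$ if $\phi_m$
vanishes). By monotonicity,
\begin{equation}\label{eq:phi}
\phi_m(\sigma)\le\sigma\sqrt{\Dm_m}\qquad\text{for }\sigma\ge\sigma_m .
\end{equation}

\subsection{A deviation bound on a Hellinger ball}

For a nonnegative $\mu$-integrable function $u$, let
\[
g_u=\ln\Big(1-\rho+\rho\,\frac{u}{s_0}\Big),
\qquad\text{and let}\qquad
L=\max\Big(2,\sqrt{\frac{\rho}{1-\rho}}\Big).
\]
The function $g_u$ is $P$-integrable, since $\ln(1-\rho)\le g_u\le u/s_0$. It
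increases with $u$, and $g_{s_0}=0$. For a conditional density $t$, the
concavity of the logarithm and the definition of $\JKL$ give
\begin{equation}\label{eq:basic}
\sum_{i=1}^n\ln\frac{t}{s_0}(Z_i)\le\frac1\rho\sum_{i=1}^n g_t(Z_i)
=\frac1\rho\,\nu(g_t)-n\,\JKL(s_0,t).
\end{equation}
It therefore suffices to bound $\nu(g_t)$ from above.

\begin{proposition}\label{prop:ball}
Assume $(\mathrm H_m)$. Let $z\ge\max(1,\Dm_m)$ and let $r>0$ satisfy
$nr^2\ge9z$. There is an event of probability at least $1-2e^{-z}$ on which
\[
\nu(g_t)\le34\,L\,r\sqrt{nz}
\qquad\text{for all $t\in S_m$ such that $d(s_0,t)\le r$.}
\]
\end{proposition}

\section{Model selection by penalized likelihood}
\label{sec:select}

\subsection{Framework}

Let now $(S_m)_{m\in\M}$ be an at most countable collection of models, whose
size is measured by a Kraft inequality.

\begin{assumptionK}
The weights $x_m\ge0$ satisfy $\sum_{m\in\M}e^{-x_m}\le\Sigma<\infty$.
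\end{assumptionK}

Given a penalty and a tolerance $\eta'\ge0$, the selected index is any $\hm$
such that
\begin{equation}\label{eq:select}
-\sum_{i=1}^n\ln\hs_{\hm}(Z_i)+\pen(\hm)
\le\inf_{m\in\M}\Big(-\sum_{i=1}^n\ln\hs_m(Z_i)+\pen(m)\Big)+\eta'.
\end{equation}
The benchmark is the oracle trade-off
\[
R=\inf_{m\in\M}\Big(\inf_{s\in S_m}\KL(s_0,s)+\frac{\pen(m)}n\Big).
\]

\subsection{The oracle inequality}

\begin{theorem}\label{thm:main}
Assume (K), and $(\mathrm H_m)$ for every $m\in\M$. Let $\rho\in(0,1)$,
$C_1>1$ and
\[
\kappa_0=\frac{4624\,L^2}{\rho^3}\,\frac{C_1}{C_1-1}.
\]
If $\pen(m)\ge\kappa_0(\Dm_m+x_m)$ for all $m$, then any estimate satisfying
\eqref{eq:mle} and \eqref{eq:select} obeys
\[
\E\big[\JKL(s_0,\hs_{\hm})\big]\le
C_1\Big(R+\frac{\kappa_0(3+\ln\Sigma)+\eta+\eta'}{n}\Big).
\]
In particular, with $C_2=e^2C_1\kappa_0$, which depends only on $\rho$ and $C_1$,
\begin{equation}\label{eq:oracle}
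\E\big[\JKL(s_0,\hs_{\hm})\big]\le C_1R+C_2\frac{\Sigma}{n}+C_1\frac{\eta+\eta'}{n}.
\end{equation}
\end{theorem}

As in \cite{CLP}, the constant $C_1$ is arbitrarily close to $1$, the entropy
condition is local, and nothing is assumed on the design or on $s_0$. The
separability assumption $(\mathrm{Sep}_m)$ of \cite{CLP} is not used. The proof
bounds the loss by an integrable random variable, so if the loss is not
measurable the result holds for its outer expectation. The single model bound
\cite[Theorem~1]{CLP} corresponds to a collection with one element, $x_m=0$,
$\Sigma=1$, $\eta'=0$ and $\pen(m)=\kappa_0\Dm_m$.

\subsection{The coefficient of the tolerance}
\label{sec:tol}

In \cite{CLP}, the last term of \eqref{eq:oracle} is printed as
$(\eta+\eta')/n$. The argument given there yields $C_1(\eta+\eta')/n$: the
factor is dropped when the inequality is divided by
$1-\epsilon_{\pen}=1/C_1$. The restatement in \cite[Theorem~1]{MLC} includes
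this factor.

The printed form does follow from Theorem~\ref{thm:main} whenever
$\eta+\eta'\le nR+\Sigma$, and so in particular for exact minimizers. Indeed,
apply \eqref{eq:oracle} with $C_1'=(1+C_1)/2$ in place of $C_1$, and use
\[
C_1'R+C_1'\frac{\eta+\eta'}n\le C_1R+(C_1'-1)\frac\Sigma n+\frac{\eta+\eta'}n .
\]
For unrestricted tolerances it is false.

\begin{proposition}\label{prop:example}
Let $\rho\in(0,1)$ and $B>0$. There exist a sample size $n$, a fixed design, a
conditional density $s_0$, a finite model $S_m\ni s_0$ satisfying
$(\mathrm H_m)$ with $\Dm_m=4$, a tolerance $\eta>0$ and an estimate $\hs_m$
satisfying \eqref{eq:mle}, such that almost surely
\[
\JKL(s_0,\hs_m)\ge\frac{\eta+B}{n}.
\]
\end{proposition}

A finite model satisfies $(\mathrm{Sep}_m)$. For this single model, with
$x_m=0$, $\Sigma=1$, $\eta'=0$ and $\pen(m)=4\kappa$ for a fixed
$\kappa>\kappa_0$, the printed form would give $B\le4C_1\kappa+C_2$ for every
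$B$. Hence no choice of $\kappa_0$ and $C_2$ makes it valid.

\appendix

\section{Proofs for Section~\ref{sec:single} (Single model likelihood deviations)}

\subsection{Proof of Proposition~\ref{prop:hell}}

Let $s=(1-\rho)s_0+\rho t$. From $-\ln a\ge2(1-\sqrt a)$ we get
$\rho\,\JKL(s_0,t)=\KL(s_0,s)\ge d^2(s_0,s)$. Moreover
$\sqrt s\le\sqrt t+\sqrt{s_0}$, so wherever $s_0+t>0$,
\[
|\sqrt s-\sqrt{s_0}|=\frac{\rho\,|t-s_0|}{\sqrt s+\sqrt{s_0}}
\ge\frac\rho2\,|\sqrt t-\sqrt{s_0}|.
\]
Thus $d^2(s_0,s)\ge\rho^2d^2(s_0,t)/4$. \qed

\subsection{Proof of Proposition~\ref{prop:ball}}

The map $a\mapsto\ln(1-\rho+\rho a^2)$ has derivative
$2\rho a/(1-\rho+\rho a^2)\le\sqrt{\rho/(1-\rho)}$ on $[0,\infty)$. Therefore
\begin{equation}\label{eq:lip}
|g_u-g_v|\le L\,\frac{|\sqrt u-\sqrt v|}{\sqrt{s_0}} .
\end{equation}
Each link of the chain will be handled by the following Chernoff bound.

\begin{lemma}\label{lem:link}
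Let $\delta,w>0$, and let $u,v$ be nonnegative $\mu$-integrable functions with
$d(u,v)\le\delta$. Suppose that either
\[
\text{(a)}\quad u\le v,\qquad\text{or}\qquad
\text{(b)}\quad v=s_0\ \text{ and }\ w\le n\delta^2/2 .
\]
Then $\Prob\big\{\nu(g_u-g_v)>L\delta\sqrt{2nw}\big\}\le e^{-w}$.
\end{lemma}

\begin{proof}
Let $\beta=\sqrt{2w/n}/(L\delta)$ and $h=\beta(g_u-g_v)$. We claim that
\begin{equation}\label{eq:point}
e^h-1-h\le\frac{L^2\beta^2}{2}\,\frac{(\sqrt u-\sqrt v)^2}{s_0}.
\end{equation}
At a point where $u\le v$, we have $h\le0$. Then $e^h-1-h\le h^2/2$, and
\eqref{eq:lip} gives the claim, whatever the size of $\beta$. A point where
$u>v$ can occur only in case (b), in which $\beta\le1/L\le1/2$. At such a point
$a=\sqrt{u/s_0}>1$, and
\[
1\le e^h\le a^{2\beta}\le1+2\beta(a-1).
\]
Since $\ln(1+b)\ge b-b^2/2$ for $b\ge0$, we get
$e^h-1-h\le(e^h-1)^2/2\le2\beta^2(a-1)^2$. This proves \eqref{eq:point},
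because $L\ge2$.

By independence, the inequality $b\le e^{b-1}$ and \eqref{eq:point},
\[
\E\,e^{\nu(h)}=e^{-nP(h)}\prod_{i=1}^n\E\,e^{h(Z_i)}
\le e^{nP(e^h-1-h)}\le e^{nL^2\beta^2\delta^2/2}=e^{w}.
\]
Markov's inequality gives $\Prob\{\nu(h)>2w\}\le e^{-w}$, and
$2w/\beta=L\delta\sqrt{2nw}$.
\end{proof}

\paragraph{The brackets.}
Let $T=\{t\in S_m:d(s_0,t)\le r\}$. We may assume that $T$ has an element
$\tilde s$, and then $T\subset S_m(\tilde s,2r)$. For $k\ge0$, put
$\delta_k=2^{-k}r$ and $H_k=H_{[\cdot]}(\delta_k,S_m(\tilde s,2r))$. The
entropy is non-increasing in $\delta$, and $r\ge\sigma_m$. So $(\mathrm H_m)$
and \eqref{eq:phi} give
$\sum_k\frac12\delta_k\sqrt{H_k}\le\phi_m(2r)\le2r\sqrt z$, that is,
\begin{equation}\label{eq:dudley}
\sum_{k\ge0}2^{-k}\sqrt{H_k}\le4\sqrt z .
\end{equation}
For each $k$, fix a cover of $T$ by at most $e^{H_k}$ brackets of width at most
$\delta_k$.

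\paragraph{The chain.}
For each $t\in T$, choose a bracket $[t_k^-,t_k^+]$ of the $k$th cover that
contains $t$, and set
\[
u_{-1}=s_0,\qquad u_k=\min(t_0^+,\dots,t_k^+)\quad(k\ge0).
\]
For $k\ge0$ we have $t_k^-\le t\le u_{k+1}\le u_k\le t_k^+$, so both $d(u_k,t)$
and $d(u_{k+1},u_k)$ are at most $\delta_k$. Also
$d(u_0,s_0)\le\delta_0+r=2\delta_0$. Hence $d(u_k,u_{k-1})\le2\delta_k$ for
every $k\ge0$.

Let $w_k=\sum_{l=0}^k(H_l+z)$. Lemma~\ref{lem:link} applies to the pair
$(u_k,u_{k-1})$ with $\delta=2\delta_k$ and $w=w_k$. For $k\ge1$ this is case
(a). For $k=0$ it is case (b), since \eqref{eq:dudley} gives
$w_0\le17z\le2nr^2$. As $t$ ranges over $T$, the pair $(u_k,u_{k-1})$ takes at
most $e^{H_0+\dots+H_k}$ values, none of them random. Outside an event of
probability at most $\sum_{k\ge0}e^{-(k+1)z}\le2e^{-z}$, we thus have
\[
\nu(g_{u_k}-g_{u_{k-1}})\le2L\delta_k\sqrt{2nw_k}
\qquad\text{for all $k\ge0$ and all $t\in T$.}
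\]

\paragraph{Summation.}
By subadditivity of the square root and \eqref{eq:dudley},
\[
\sum_{k\ge0}2^{-k}\sqrt{w_k}
\le\sum_{l\ge0}\big(\sqrt{H_l}+\sqrt z\big)\sum_{k\ge l}2^{-k}\le12\sqrt z .
\]
Since $g_{u_{-1}}=0$, adding the links gives
$\nu(g_{u_k})\le24\sqrt2\,Lr\sqrt{nz}\le34Lr\sqrt{nz}$ for every $k$. Finally
$g_t\le g_{u_k}$, so by \eqref{eq:lip} and the Cauchy-Schwarz inequality,
\[
\nu(g_t)\le\nu(g_{u_k})+nP(g_{u_k}-g_t)\le34Lr\sqrt{nz}+nL\delta_k .
\]
It remains to let $k\to\infty$. \qed

\section{Proofs for Section~\ref{sec:select} (Model selection by penalized likelihood)}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\epsilon=1-1/C_1$ and $\theta=\epsilon\rho^2/(136L)$. Then
$\theta\le1/3$, $\kappa_0=34L/(\rho\theta)$ and
$\kappa_0\theta^2=\epsilon\rho/4$. For $m\in\M$ and each integer $j\ge1$, put
\[
z_{m,j}=\Dm_m+x_m+\ln\Sigma+j,\qquad r_{m,j}=\frac1\theta\sqrt{\frac{z_{m,j}}n}.
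\]
Assumption (K) implies $x_m+\ln\Sigma\ge0$, so Proposition~\ref{prop:ball}
applies with $z=z_{m,j}$ and $r=r_{m,j}$. It provides an event $A_{m,j}$, of
probability at least $1-2e^{-x_m-j}/\Sigma$, on which
\begin{equation}\label{eq:event}
\frac1\rho\,\nu(g_t)\le\kappa_0z_{m,j}
\qquad\text{for all $t\in S_m$ such that $n\theta^2d^2(s_0,t)\le z_{m,j}$.}
\end{equation}
Define
\[
J=1+\sum_{j\ge1}j\,\mathbf 1\{A_{m,j}\text{ fails for some }m\in\M\}.
\]
By (K), $\E J\le1+2\sum_{j\ge1}je^{-j}<3$. In particular $J$ is almost surely
finite, and by construction $A_{m,j}$ holds for all $m$ and all $j\ge J$.

Given $m\in\M$ and $t\in S_m$, take $j=J+\lfloor n\theta^2d^2(s_0,t)\rfloor$.
Then $j\ge J$ and $z_{m,j}\ge j\ge n\theta^2d^2(s_0,t)$, so \eqref{eq:event}
yields
\[
\frac1\rho\,\nu(g_t)\le\kappa_0(\Dm_m+x_m+\ln\Sigma+J)+\frac{\epsilon\rho}4\,n\,d^2(s_0,t).
\]
By Proposition~\ref{prop:hell}, the last term is at most
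$\epsilon n\,\JKL(s_0,t)$. Combining this with \eqref{eq:basic} and the
condition on the penalty, we find that almost surely, for all $m\in\M$ and all
$t\in S_m$,
\[
\frac n{C_1}\,\JKL(s_0,t)\le\sum_{i=1}^n\ln\frac{s_0}{t}(Z_i)+\pen(m)+\kappa_0(\ln\Sigma+J).
\]

Apply this inequality to $\hm$ and $\hs_{\hm}$. For any fixed $m\in\M$ and
$s\in S_m$ with $\KL(s_0,s)<\infty$, \eqref{eq:select} and \eqref{eq:mle} then
give
\[
\frac n{C_1}\,\JKL(s_0,\hs_{\hm})\le\sum_{i=1}^n\ln\frac{s_0}{s}(Z_i)+\pen(m)
+\eta+\eta'+\kappa_0(\ln\Sigma+J).
\]
The sum on the right has mean $n\,\KL(s_0,s)$. Taking expectations, and then
the infimum over $s$ and $m$, proves the first bound. Inequality
\eqref{eq:oracle} follows from $3+\ln\Sigma\le e^2\Sigma$. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

This proof is not needed for Theorem~\ref{thm:main}. The model below can
memorize $q$ observations, while its local entropy does not grow with $q$.

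\paragraph{The model.}
Choose an integer $q$ with $q\ln2>B$, and let $N=2^q$. For an integer $M>qN^2$,
let $n=q+M$ and $\alpha=qN^2/M$. Take $X_i=i$, let $\lambda$ be the counting
measure on $\mathcal Y=\{0,1,2,3\}$, and let
$s_0(\cdot|i)=(\frac12,\frac12,0,0)$ for all $i$. For $0\le j<N$, let
$t_j(\cdot|i)$ be the point mass at the $i$th binary digit of $j$ if $i\le q$,
and let
\[
t_j(\cdot|i)=\Big(\frac{1-\alpha}2,\ \frac{1-\alpha}2,\
\alpha\cos^2\frac jN,\ \alpha\sin^2\frac jN\Big)\qquad\text{if }i>q.
\]
The model is $S_m=\{s_0,t_0,\dots,t_{N-1}\}$.

\paragraph{Its complexity.}
Let $\tau=\sqrt{q/n}$ and $j<k$. The covariates $i>q$ alone give
\[
n\,d^2(t_j,t_k)\ge4M\alpha\sin^2\frac{k-j}{2N}\ge\frac q4(k-j)^2,
\]
so $d(t_j,t_k)\ge\tau(k-j)/2$. Since $\cos$ and $\sin$ are monotone on $[0,1]$,
the bracket $[t^-,t^+]$ formed by the pointwise minimum and maximum of
$t_j,\dots,t_k$ satisfies
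\[
n\,d^2(t^-,t^+)\le2q+M\alpha\frac{(k-j)^2}{N^2}\le3q(k-j)^2 .
\]
Its width is thus at most $2\tau(k-j)$, a bound that also holds for $j=k$.

The indices of the $t_j$ in a ball of radius $\sigma$ therefore lie in an
interval of length $4\sigma/\tau$. For $\delta\le\sigma$, cover this interval
by at most $8\sigma/\delta+1$ half-open intervals of length $\delta/(2\tau)$.
Each yields a bracket of width less than $\delta$. Adding the bracket
$[s_0,s_0]$, we get
$H_{[\cdot]}(\delta,S_m(s,\sigma))\le\ln(10\sigma/\delta)$ for all $s\in S_m$.
By Jensen's inequality, the entropy integral is at most
$\sigma\sqrt{1+\ln10}\le2\sigma$. So $(\mathrm H_m)$ holds with
$\phi_m(\sigma)=2\sigma$, and $\Dm_m=4$.

\paragraph{The estimate.}
Let $\hs_m$ be the $t_j$ whose index has binary digits $Y_1,\dots,Y_q$. All the
other $t_j$ have likelihood zero. The likelihood ratio of $\hs_m$ to $s_0$ is
$2^q(1-\alpha)^M=e^{-\eta}$, where
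\[
\eta=-M\ln(1-\alpha)-q\ln2\ge qN^2-q\ln 2>0 .
\]
Hence $\hs_m$ satisfies \eqref{eq:mle}. The covariates $i\le q$ contribute
nonnegative terms to the loss, so
\[
n\,\JKL(s_0,\hs_m)\ge-\frac M\rho\ln(1-\rho\alpha)\ge M\alpha=qN^2 .
\]
As $M\to\infty$, $\eta$ tends to $qN^2-q\ln2<qN^2-B$. The claim follows for $M$
large enough. \qed

\end{document}
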